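\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Guided and leaky electromagnetic waves in a Josephson junction in a film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an edge-type Josephson junction in a superconducting film, keeping the displacement current in the space around the film. We derive the equation for the phase difference at any film thickness. Its kernel depends on frequency and reduces to the known magnetostatic kernels at zero frequency. We prove that the junction guides at most one wave at each wave vector, that its frequency is below the magnetostatic value, and that no guided wave exists at small wave vectors. For a thin film we find the dispersion relation in elementary functions, the cutoff, and the radiation loss below the cutoff. The square-root dispersion of short waves acquires a logarithmic factor. We also prove that, without a bias current, the thin-film equation admits no steadily moving vortex or periodic wave at any nonzero velocity.
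\end{abstract}

\maketitle

\section{Introduction}

A long Josephson tunnel junction is a waveguide, and its dispersion relation $\omega(k)$ fixes the voltages of the resonances seen in current-voltage curves \cite{swihart,eck,barone}. The scale of frequency is $\omega_J=(2ej_c/\hbar C)^{1/2}$, where $j_c$ is the critical current density and $C$ is the capacitance per unit area of the barrier. With bulk electrodes the electrodynamics is local until the wavelength becomes comparable to the London depth $\lambda$ \cite{gurevich}.

In a film of thickness $d\ll\lambda$ the magnetic field outside the film makes the problem nonlocal at much longer wavelengths \cite{ivanchenko,ms}. The relevant lengths are the Pearl length \cite{pearl} and the Josephson length,
\begin{equation}
L=2\lambda_{\rm eff}=\frac{2\lambda^2}{d},\qquad
l_J=\frac{c\Phi_0}{16\pi^2\lambda^2j_c},
\end{equation}
where $\Phi_0$ is the flux quantum. Mints and Snapiro \cite{ms} derived the equation for the phase difference in such a film and obtained
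\begin{equation}
\omega_0(k)=\omega_J\sqrt{1+l_JQ_0(k)},\qquad
Q_0(k)=\frac{2}{\pi}\,Lk^2F\Bigl(\frac1{kL}\Bigr).
\label{ms}
\end{equation}
Here we have written their result in terms of the function
\begin{equation}
F(x)=\int_0^\infty\frac{x\,d\theta}{\cosh\theta+x}=
\begin{cases}
x\arccos x/\sqrt{1-x^2},&-1<x<1,\\
x\,{\rm arccosh}\,x/\sqrt{x^2-1},&x>1.
\end{cases}
\label{F}
\end{equation}
For $kL\gg1$ one has $Q_0\approx k$, which gives $\omega_0\propto\sqrt k$ at large $k$.

Kuzovlev and Lomtev \cite{kl} extended this theory to any thickness, and their dispersion relation has been compared with measured Fiske steps \cite{abdumalikov}. Other work has treated the structure of a vortex \cite{kogan}, narrow strips \cite{moshe,clem}, damping by normal electrons \cite{msu}, and vortex dynamics \cite{mscher,sheikhzada}. A review is given in Ref.~\cite{review}.

The kernels of Refs.~\cite{ms,kl} are magnetostatic, so that all the electric energy is assigned to the barrier. This leaves out two effects. First, the faces of the film form a coplanar capacitor. Its size relative to the barrier capacitance is measured by
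\begin{equation}
\beta=\frac{\epsilon}{4\pi Cd}=\frac{\epsilon d_0}{\epsilon_0d},
\label{beta}
\end{equation}
where $\epsilon$ is the dielectric constant of the surroundings, and $d_0$ and $\epsilon_0$ are the thickness and dielectric constant of the barrier. This parameter grows as the film gets thinner. Second, the film carries its own plasma wave, which has no gap \cite{stern,economou,buisson}. Since $\omega_0(0)=\omega_J$, the long-wave part of the branch (\ref{ms}) lies inside the continuum of these waves and of light.

Both effects are known in related settings. The substrate contributes to the measured capacitance of grain boundaries \cite{mcbrien}. Slot lines in perfect conductors have a full-wave theory \cite{itoh,neto}, from which we borrow the device of prescribing the field profile across the slot. The closest work on sheet plasmons treats normal incidence on a narrow junction, including its capacitive coupling \cite{jiang}, and waves along the edge of a sheet with retardation \cite{margetis}. Coupling to surface waves and radiation has been studied for junctions of sandwich type \cite{ngai,bk,mu}. To our knowledge, the dispersion relation of an edge-type Josephson junction in a film has not been found with these effects included.

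In this paper we solve that problem. The equations of Refs.~\cite{ms,kl} are recovered as the limit $\epsilon\to0$. At $\epsilon>0$ the spectrum changes qualitatively: the guided branch ends at a finite wave vector, and longer waves radiate. For a film 10 nm thick the shift of the frequency can reach tens of percent.

The material is arranged as follows. In Sec.~II we derive the equation for the phase difference. In Sec.~III we find when a guided wave exists and calculate its frequency. In Sec.~IV we calculate the radiation loss. In Sec.~V we apply the nonlinear equation to moving vortices. Section~VI collects the results.

\section{Basic equations}

Let the film fill the layer $|z|<d/2$ in a lossless medium with dielectric constant $\epsilon$, and let the junction run along the $y$-axis. As in Ref.~\cite{kl}, we describe the film by the London equation, neglect the displacement current inside the superconductor, and take the phase difference $\varphi(y,t)$ to be independent of $z$. We use Gaussian units.

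The electric energy of an infinitely narrow junction diverges logarithmically. We therefore distribute the voltage $V=(\hbar/2e)\,\partial_t\varphi$ across the junction with a profile $w(x)$ whose width is of order $d_0$. We take $w$ to be even, nonnegative, smooth, rapidly decreasing and of unit area, and we assume that
\begin{equation}
W(p)=\Bigl|\int w(x)\,e^{-ipx}dx\Bigr|^2>0 .
\end{equation}
A Gaussian is an example. Note that $W\le1$. We shall see that for a narrow junction in a thin film the choice of $w$ only redefines $C$.

Inside the film $(4\pi\lambda^2/c^2)\,\partial_t{\bf j}={\bf E}-Vw(x)\,\hat{\bf x}$. In the gauge ${\bf E}=-\partial_t{\bf A}/c$ this becomes
\begin{equation}
{\bf j}=\frac{c}{4\pi\lambda^2}({\bf S}-{\bf A}),\qquad
{\bf S}=-\frac{\Phi_0}{2\pi}\,\varphi(y,t)\,w(x)\,\hat{\bf x}.
\label{london}
\end{equation}
The balance of currents at the junction reads
\begin{equation}
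j_c\sin\varphi+\frac{\hbar C}{2e}\,\partial_t^2\varphi
=j_b+\int w(x)\,\langle j_x\rangle\,dx ,
\label{balance}
\end{equation}
where $j_b$ is the bias current density and the brackets denote the average over the thickness. Weighting the current with the same function $w$ makes the power taken from the film equal to the power given to the junction.

To close Eq.~(\ref{balance}) we consider a Fourier component $\exp(ipx+iky-i\omega t)$ and put
\begin{equation}
q^2=p^2+k^2,\quad s=\frac{\omega\sqrt\epsilon}{c},\quad
\kappa=\sqrt{q^2-s^2},\quad m=\sqrt{q^2+\lambda^{-2}} .
\end{equation}
We choose ${\rm Re}\,\kappa>0$ for ${\rm Im}\,\omega>0$ and reach real frequencies as $\omega+i0$. This selects the retarded solution. The Maxwell equations are
\begin{equation}
{\rm rot\,rot}\,{\bf A}=
\begin{cases}
({\bf S}-{\bf A})/\lambda^2,&|z|<d/2,\\
s^2{\bf A},&|z|>d/2,
\end{cases}
\label{maxwell}
\end{equation}
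with the tangential components of ${\bf A}$ and ${\rm rot}\,{\bf A}$ continuous at the faces. The in-plane components transverse ($t$) and longitudinal ($l$) with respect to ${\bf q}=(p,k)$ decouple.

The transverse component satisfies $-A_t''+m^2A_t=S_t/\lambda^2$ inside the film and varies as $e^{-\kappa|z|}$ outside. Matching $A_t$ and $A_t'$ gives
\begin{equation}
A_t=\frac{S_t}{\lambda^2m^2}
\Bigl[1-\frac{\kappa\cosh mz}{m\sinh(md/2)+\kappa\cosh(md/2)}\Bigr].
\end{equation}
Hence $\langle S_t-A_t\rangle=TS_t$, where
\begin{equation}
T=\frac{q^2}{m^2}+\frac{2\kappa}{d\lambda^2m^3\,[m+\kappa\coth(md/2)]}.
\label{T}
\end{equation}

The longitudinal part of ${\bf S}$ has no curl. The solution inside the film is therefore
\begin{equation}
A_l=S_l+B\cosh mz,\qquad A_z=-\frac{iq}{m}\,B\sinh mz .
\end{equation}
Its magnetic field is $\partial_zA_l-iqA_z=B\sinh(mz)/\lambda^2m$. Above the film ${\rm div}\,{\bf A}=0$ gives $A_z=iqA_l/\kappa$, so the magnetic field there is $s^2A_l/\kappa$. Matching at $z=d/2$ yields
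\begin{equation}
\frac{B\sinh(md/2)}{\lambda^2m}=\frac{s^2}{\kappa}\,[S_l+B\cosh(md/2)] .
\end{equation}
Hence $\langle S_l-A_l\rangle=-RS_l$, where
\begin{equation}
R=\frac{Ls^2}{\kappa\,(1-\chi)},\qquad
\chi=\frac{s^2\lambda^2m}{\kappa}\coth\frac{md}{2}.
\label{R}
\end{equation}
This term describes the charging of the faces of the film. It vanishes in the magnetostatic theory.

Since ${\bf S}$ points along $x$, its transverse and longitudinal parts enter $j_x$ with the weights $k^2/q^2$ and $p^2/q^2$. Substituting into Eq.~(\ref{balance}), we arrive at the equation for the phase difference,
\begin{equation}
\frac1{\omega_J^2}\,\partial_t^2\varphi+\sin\varphi+l_J\hat Q\varphi=\frac{j_b}{j_c},
\label{main}
\end{equation}
where $\hat Q$ multiplies each component $\exp(iky-i\omega t)$ by
\begin{equation}
Q(k,\omega)=\frac1\pi\int_{-\infty}^\infty W(p)\,\frac{k^2T-p^2R}{q^2}\,dp .
\label{Q}
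\end{equation}
Equation~(\ref{main}) is nonlocal in both space and time. For $s=0$ and $W=1$ the function $Q$ becomes the magnetostatic kernel $Q_0(k)$ of Kuzovlev and Lomtev; see Eq.~(13) of Ref.~\cite{abdumalikov} for its form in real space. Below, $Q_0$ and $\omega_0$ refer to this kernel whenever the thickness is arbitrary.

By a thin film we mean the Pearl limit $d\to0$ with $L$, $j_cd$ and $Cd$ fixed. Equations~(\ref{T}) and (\ref{R}) then give
\begin{equation}
T=\frac{L\kappa}{1+L\kappa},\qquad R=\frac{a}{\kappa-a},\qquad a=Ls^2 .
\label{TR}
\end{equation}
The pole of $R$ is the plasma wave of the film, with the wave vector $q_p=(s^2+a^2)^{1/2}$. We now use the identities
\begin{equation}
k^2T-p^2R=k^2(T+R)-q^2R,\qquad
T+R=\frac{Lq^2}{(1+L\kappa)(\kappa-a)} .
\end{equation}
They cancel the factor $q^{-2}$ in Eq.~(\ref{Q}), and partial fractions lead to
\begin{equation}
Q=\frac{L}{\pi(1+aL)}\int_{-\infty}^\infty W(p)
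\Bigl[\frac{k^2-q_p^2}{\kappa-a}-\frac{k^2}{\kappa+1/L}\Bigr]dp .
\label{Qthin}
\end{equation}

Note that the same matching applies to a thin film between two different media. It gives $T=\tau/(1+\tau)$ and $R=\chi/(1-\chi)$, with $\tau=\lambda_{\rm eff}(\kappa_1+\kappa_2)$ and $\chi=\lambda_{\rm eff}(s_1^2/\kappa_1+s_2^2/\kappa_2)$. Where retardation is negligible, $\kappa_{1,2}\approx q$, a substrate simply amounts to $\epsilon=(\epsilon_1+\epsilon_2)/2$. We keep a uniform medium in what follows.

\section{Dispersion relation}

For $j_b=0$, a wave $\varphi\propto\exp(iky-i\omega t)$ of small amplitude satisfies
\begin{equation}
D(k,\omega)\equiv1-\frac{\omega^2}{\omega_J^2}+l_JQ(k,\omega)=0 .
\label{D}
\end{equation}
We take $k>0$ and $\omega>0$.

We begin with a film of any thickness and assume $s\lambda<1$, which covers all frequencies at which the London equation applies. At fixed $q$ the function $\chi$ increases from zero to infinity as $s$ goes from zero to $q$. At fixed $s$ it decreases with $q$ from infinity to $s^2\lambda^2$, because both $m/\kappa$ and $\coth(md/2)$ decrease. Thus $\chi=1$ defines an increasing function $\omega_p(q)$, the plasma frequency of the film. Its inverse is $q_p(\omega)$, and $q_p>s$.

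Suppose first that $\omega>\omega_p(k)$. The poles of $R$ then lie on the path of integration, at $p=\pm p_0$ with $p_0=(q_p^2-k^2)^{1/2}$. The denominator $\kappa(1-\chi)$ decreases with $\omega$, so these poles give a positive contribution to ${\rm Im}\,R$. On the part of the path with $q<s$, if there is one, $\kappa=-i|\kappa|$. There Eqs.~(\ref{T}) and (\ref{R}) give ${\rm Im}\,T<0$ and ${\rm Im}\,R>0$. All the contributions to Eq.~(\ref{Q}) have the same sign, and
\begin{equation}
\Gamma(k,\omega)\equiv-{\rm Im}\,Q>0\qquad{\rm for}\quad\omega>\omega_p(k).
\label{Gpos}
\end{equation}
Therefore Eq.~(\ref{D}) has no real root in this region.

Suppose next that $\omega<\omega_p(k)$. Then $\chi<1$ on the whole path, and $T$ and $R$ are positive. By Eq.~(\ref{R}), $R$ increases with $\omega$ and decreases with $q$. The function $T$ does the opposite. To see this, let $\Pi(z)$ be one inside the film and zero outside. The equation for $A_t$ gives
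\begin{equation}
1-T=\frac{(\Pi,H^{-1}\Pi)}{d\lambda^2},\qquad
H=-\partial_z^2+q^2+\frac{\Pi}{\lambda^2}-s^2(1-\Pi),
\end{equation}
and the positive operator $H$ increases with $q$ and decreases with $s$. It follows from Eq.~(\ref{Q}) that
\begin{equation}
\frac{\partial D}{\partial\omega}<0,\qquad
\frac{\partial D}{\partial k}>0,\qquad
Q(k,\omega)<Q(k,0)\le Q_0(k).
\label{mono}
\end{equation}

We also need a bound that holds up to $\omega=\omega_p(k)$. Put $\gamma=(k^2-s^2)^{1/2}$ and $m_0=(k^2+\lambda^{-2})^{1/2}$, which are the values of $\kappa$ and $m$ at $p=0$. Since $\chi\le1$ at $p=0$, we have $\chi\le m\gamma/m_0\kappa$ for all $p$. Hence
\begin{equation}
1-\chi\ge\frac{1-\chi^2}{2}\ge\frac{p^2}{2\lambda^2m_0^2\kappa^2},
\qquad
\frac{p^2R}{q^2}\le\frac{2Ls^2(1+k^2\lambda^2)}{q}.
\label{bound}
\end{equation}
So $D$ has a finite limit $D_p(k)$ at $\omega=\omega_p(k)$. Moreover, $s<k$ and $\int W\,dp/q=O(|\ln k|)$ imply $D_p\ge1-O(k^2|\ln k|)$ as $k\to0$.

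Since $D(k,0)>0$, we reach the following conclusions for any thickness.
\begin{enumerate}
\item A guided wave, that is, a real root $\omega<\omega_p(k)$, exists if and only if $D_p(k)<0$. It is unique, and its group velocity is positive.
\item Its frequency is strictly below the magnetostatic value $\omega_0(k)$. It exists, in particular, whenever $\omega_0(k)\le\omega_p(k)$.
\item No guided wave exists at sufficiently small $k$.
\end{enumerate}

Let us now turn to the thin film. It is convenient to measure the frequency by $a$, since
\begin{equation}
\frac{\omega^2}{\omega_J^2}=\frac{l_Ja}{\beta}.
\label{abeta}
\end{equation}
At $\omega=\omega_p(k)$ we have $\gamma=a$. The first term of Eq.~(\ref{Qthin}) vanishes there as $(\gamma^2-a^2)^{1/2}$, and we are left with
\begin{equation}
D_p=1-\frac{l_Ja}{\beta}-\frac{l_J}{\pi}\int_{-\infty}^\infty
\frac{a\,W(p)\,dp}{\sqrt{p^2+a^2}+1/L}.
\label{Dp}
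\end{equation}
This expression decreases strictly from $1$ to $-\infty$ as $a$ grows. It therefore has exactly one zero $a_c$, and $a_c<\beta/l_J$. Thus a junction in a thin film guides a wave if and only if
\begin{equation}
k>k_c=\sqrt{a_c^2+a_c/L}.
\label{kc}
\end{equation}
The guided branch starts on the plasma line of the film at the frequency $\omega_c=\omega_J(l_Ja_c/\beta)^{1/2}$, which is below $\omega_J$.

The integrals can be evaluated when the junction is narrow compared with $1/k$ and $L$. Both terms of Eq.~(\ref{Qthin}) contain
\begin{equation}
I(\mu)=\int\frac{W\,dp}{\kappa+\mu}
=\int\frac{W\,dp}{\kappa}-\mu\int\frac{W\,dp}{\kappa(\kappa+\mu)},
\end{equation}
with $\mu=-a$ or $\mu=1/L$. The first integral on the right equals $2\iint w(x)w(x')K_0(\gamma|x-x'|)\,dx\,dx'$, and we expand the Macdonald function $K_0$ at small argument. In the second we may put $W=1$ with an error $O(|\mu|b)$, where $b$ is the width defined below. Indeed, $\kappa(\kappa+\mu)\ge p^2/2$ for $\mu\ge-\gamma$, and $\int(1-W)\,dp/p^2=O(b)$. The substitution $p=\gamma\sinh\theta$ then gives
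\begin{equation}
I(\mu)=2\ln\frac{2}{\gamma b}-2F\Bigl(\frac\mu\gamma\Bigr)
+O\bigl(|\mu|b+\gamma^2b^2|\ln\gamma b|\bigr).
\label{I}
\end{equation}
The length $b\sim d_0$ is defined by
\begin{equation}
\ln b=C_E+\iint w(x)w(x')\ln|x-x'|\,dx\,dx',
\end{equation}
where $C_E$ is Euler's constant.

Combining Eqs.~(\ref{D}), (\ref{Qthin}), (\ref{abeta}) and (\ref{I}), we obtain the dispersion relation
\begin{equation}
\frac{\pi}{2l_J}+\frac{L}{1+aL}
\Bigl[k^2F\Bigl(\frac1{\gamma L}\Bigr)
+a\sqrt{\gamma^2-a^2}\,\arccos\Bigl(-\frac a\gamma\Bigr)\Bigr]
=aN(\gamma),
\label{disp}
\end{equation}
where $a=\epsilon L\omega^2/c^2$, $\gamma^2=k^2-\epsilon\omega^2/c^2$, and
\begin{equation}
N(\gamma)=\frac{\pi}{2\beta}+\ln\frac{2}{\gamma b}.
\label{N}
\end{equation}
It holds for arbitrary $\beta$, $kL$ and $l_J/L$. For $\epsilon\to0$ it reduces to Eq.~(\ref{ms}).

The quantities $C$ and $b$ enter only through $N$, which is proportional to the total capacitance per unit length, $Cd+(\epsilon/2\pi^2)\ln(2/\gamma b)$. A change of the profile $w$ is thus equivalent to a change of $C$, and the model has no more adjustable junction parameters than Eq.~(\ref{ms}).

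Let us consider the limiting cases. For $kL\ll1$ we have $aL\ll1$ and $F(x)\approx\ln2x$, and the term with the arccosine is negligible. For $kL\gg1$ we have $\gamma\approx k$, and to leading order Eq.~(\ref{disp}) becomes
\begin{equation}
\frac{\pi}{2l_J}+\sqrt{k^2-a^2}\,\arccos\Bigl(-\frac ak\Bigr)=aN(k).
\label{short}
\end{equation}
Away from the cutoff, where $a\ll k$, the second term is $\pi k/2+a+O(a^2/k)$. As a result,
\begin{equation}
\frac{\omega^2}{\omega_J^2}=
\begin{cases}
\dfrac{1+(2/\pi)\,l_JLk^2\ln(2/\gamma L)}{1+(2\beta/\pi)\ln(2/\gamma b)},
&kL\ll1,\\[3ex]
\dfrac{1+kl_J}{1+(2\beta/\pi)\,[\ln(2/kb)-1]},
&kL\gg1,\ a\ll k.
\end{cases}
\label{limits}
\end{equation}
The square-root law of Ref.~\cite{ms} therefore requires $\beta\ln(1/kb)\ll1$. In the opposite case $\omega^2\propto k/\ln(1/kb)$ at $kl_J\gg1$. In particular, the frequency stays finite as $C\to0$, where Eq.~(\ref{ms}) diverges.

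The cutoff follows from Eq.~(\ref{disp}) at $\gamma=a$,
\begin{equation}
\frac{\pi}{2l_J}+a_cF\Bigl(\frac1{a_cL}\Bigr)=a_cN(a_c).
\end{equation}
Its limiting forms are
\begin{align}
\omega_c&=\frac{\omega_J}{\sqrt{1+(2\beta/\pi)\ln(L/b)}},\qquad
k_c=\frac{\sqrt\epsilon\,\omega_c}{c},&&a_cL\ll1,
\label{cut1}\\
k_cl_J&=\frac{\beta}{1+(2\beta/\pi)\ln(2/k_cb)},&&a_cL\gg1.
\label{cut2}
\end{align}
In the second case the cutoff lies within the region $kL\gg1$, far outside the light cone.

As an illustration, take $d=10$ nm, $\lambda=200$ nm, $b=d_0=2$ nm and $\epsilon=\epsilon_0$. Then $\beta=0.2$ and $L=8\ \mu$m. For $l_J\gg\beta L$, Eq.~(\ref{cut1}) gives $\omega_c\approx0.7\,\omega_J$.

\section{Radiation damping}

We continue with the thin film and first show that a disturbance with $k<k_c$ is radiated away completely. Consider $D$ as a function of $u=\omega^2$. For ${\rm Im}\,u>0$ we have ${\rm Im}\,\kappa<0$ and ${\rm Im}(s^2/\kappa)>0$. Equation~(\ref{TR}) then gives ${\rm Im}\,T<0$ and ${\rm Im}\,R>0$, so that ${\rm Im}\,D<0$. For $u<0$ we have $T>0$ and $R<0$, so that $D\ge1+|u|/\omega_J^2$.

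A function analytic off the positive axis, with a positive imaginary part in the upper half-plane, positive on the negative axis and of order $1/|u|$ at $-\infty$, is the Stieltjes transform of a finite positive measure \cite{kac}. Hence
\begin{equation}
\frac1{D(k,\omega)}=\int_0^\infty\frac{d\sigma(\Omega)}{\Omega^2-\omega^2},
\qquad
\varphi_k(t)\propto\int_0^\infty\frac{\sin\Omega t}{\Omega}\,d\sigma(\Omega),
\label{stieltjes}
\end{equation}
where $\varphi_k(t)$ is the linear response to a short current pulse with wave vector $k$. The integral $\int d\sigma/\Omega$ converges, because $\sigma$ is finite and $\int d\sigma/\Omega^2=1/D(k,0)\le1$.

For $k<k_c$ the function $D$ is continuous up to the real axis. It is positive for $\omega\le\omega_p(k)$ and has a nonzero imaginary part at higher frequencies. By the Stieltjes inversion formula, $\sigma$ then has a density. The Riemann--Lebesgue lemma gives $\varphi_k(t)\to0$ as $t\to\infty$, although the model contains no resistance. For $k>k_c$ the measure has in addition one atom, at the frequency of the guided wave, and this oscillation persists.

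The loss can be calculated explicitly. Let $q_pb\ll1$, so that $W=1$ in the imaginary part of Eq.~(\ref{Qthin}). The poles at $p=\pm p_0$ are handled by $\int\delta(\kappa-a)\,dp=2a/p_0$. On the segment $|p|<p_1=(s^2-k^2)^{1/2}$ we have $\kappa=-i\nu$ with $\nu=(p_1^2-p^2)^{1/2}$, and we use
\begin{equation}
\int_{-p_1}^{p_1}\frac{\nu\,dp}{\nu^2+\mu^2}
=\pi\Bigl(1-\frac{|\mu|}{\sqrt{\mu^2+p_1^2}}\Bigr),
\qquad a^2+p_1^2=p_0^2 .
\end{equation}
The result is $\Gamma=\Gamma_{\rm pl}+\Gamma_{\rm ph}$, where
\begin{align}
\Gamma_{\rm pl}&=\frac{2aLp_0}{1+aL},&&k<q_p,
\label{Gpl}\\
\Gamma_{\rm ph}&=\frac{L}{1+aL}\Bigl[p_0(p_0-a)
+k^2\Bigl(1-\frac1{\sqrt{1+p_1^2L^2}}\Bigr)\Bigr],&&k<s,
\label{Gph}
\end{align}
and each term vanishes outside the indicated range. The first term is the emission of plasma waves along the film. The second is the emission of light.

To find the linewidth at weak coupling, let $\beta\to0$ with $\omega_J$, $L$, $\epsilon$ and $b$ fixed. By Eq.~(\ref{abeta}), $l_J$ is then proportional to $\beta$. For $k<q_p(\omega_J)$ and $k\ne s(\omega_J)$, the closed form of $Q$ continues analytically across the real axis near $\omega_J$. The implicit function theorem gives a leaky wave with $\omega=\omega_J[1+l_JQ(k,\omega_J)/2+O(\beta^2)]$. To first order in $\beta$,
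\begin{equation}
{\rm Im}\,\omega=-\frac{\omega_Jl_J}{2}\,\Gamma(k,\omega_J),
\qquad
{\rm Im}\,\omega\big|_{k=0}=-\frac{\beta\omega_J}{2}
\Bigl(1+\frac{sL}{\sqrt{1+s^2L^2}}\Bigr).
\label{width}
\end{equation}

For $k=0$ and $sL\ll1$ the restriction on $\beta$ can be dropped. In this case $Q\approx-(a/\pi)\int W\,dp/\kappa$, and Eq.~(\ref{D}) reads
\begin{equation}
\frac{\omega_J^2}{\omega^2}=1+\frac{2\beta}{\pi}\ln\frac{2}{sb}+i\beta .
\end{equation}
Thus radiation alone limits the quality factor of the uniform plasma oscillation to about $1/\beta+(2/\pi)\ln(2/sb)$. For the film of the preceding section this is of order ten.

The same function $\Gamma$ appears in the current-voltage curve. Following Ref.~\cite{eck}, we write $\varphi=ky-\omega t+\psi$, where $\hbar\omega=2e|V|$ and $k$ is the phase gradient set by the applied field. To first order in $j_c$, Eq.~(\ref{main}) gives $\psi={\rm Re}\,[i\,e^{iky-i\omega t}/(D-1)]$. The average of $j_c\sin\varphi$ then has the magnitude
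\begin{equation}
j_{\rm dc}=\frac{j_c}{2}\,\frac{l_J\Gamma}{|l_JQ-\omega^2/\omega_J^2|^2}.
\end{equation}
By Eq.~(\ref{Dp}) the denominator does not vanish at $\omega=\omega_p(k)$, while $\Gamma\propto p_0$ just above this frequency. So an excess current proportional to $(|V|-V_p)^{1/2}$ sets in at $V_p=\hbar\omega_p(k)/2e$. This feature is absent from the magnetostatic theory.

\section{Moving vortices}

For short scales the magnetostatic equation has $Q=|k|$. It then possesses the exact solution $\varphi=4\arctan[(y-vt)/l_J]$ with $v=\omega_Jl_J$, which moves without a bias current \cite{aliev}. The Cherenkov radiation of waves along the junction \cite{mscher} cancels for this solution. We now show that no such cancellation is possible in the thin-film equation with $\epsilon>0$.

Let $\varphi=f(\zeta)$, where $\zeta=y-vt$ and $v>0$. Equation~(\ref{main}) takes the form
\begin{equation}
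\frac{v^2}{\omega_J^2}\,f''+\sin f+l_J\hat Mf=\frac{j_b}{j_c},
\qquad M(k)=Q(k,kv).
\label{travel}
\end{equation}
By Eq.~(\ref{Qthin}), $M$ is continuous, obeys $M(-k)=M^*(k)$, is $O(k^2|\ln|k||)$ at small $k$, and grows at most as a power. We can therefore apply $\hat M$ to $f$ by multiplying the Fourier transform $g_k$ of $g=f'$ by $M(k)/ik$.

Put $\eta=\sqrt\epsilon\,v/c$. For $k>0$, the inequality $k<q_p(kv)$ is equivalent to $k>k_v$, where
\begin{equation}
k_v=\frac{\sqrt{1-\eta^2}}{L\eta^2}\quad{\rm for}\ \eta<1,
\qquad k_v=0\quad{\rm for}\ \eta\ge1 .
\end{equation}
Thus $\Gamma(k,kv)$ is zero for $k\le k_v$ and strictly positive for all $k>k_v$. The threshold is finite at every velocity, because short plasma waves in the film are arbitrarily slow.

Consider first a localized solution. By this we mean that $g$ and its derivatives are square integrable, and that $f$ has limits at $\pm\infty$ with $f(\infty)-f(-\infty)=2\pi n$ for an integer $n$. We multiply Eq.~(\ref{travel}) by $f'$ and integrate. The first two terms drop out, and Parseval's identity gives the force balance
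\begin{equation}
2\pi n\,\frac{j_b}{j_c}=-\frac{l_J}{\pi}\int_{k_v}^\infty
\Gamma(k,kv)\,|g_k|^2\,\frac{dk}{k}.
\label{drag}
\end{equation}

If $j_b=0$, it follows that $g_k=0$ for $|k|>k_v$. Then $g$, and with it $f$, extends to an entire function of $\zeta$. By Eq.~(\ref{travel}), $\sin f$ is also square integrable, with its spectrum in $|k|\le k_v$. Hence the entire function $\sin f(\zeta)$ is bounded by ${\rm const}\times e^{k_v|\zeta|}$ in the complex plane. Since $|\sin f|\ge\sinh|{\rm Im}\,f|$, we obtain
\begin{equation}
|{\rm Im}\,f(\zeta)|\le k_v|\zeta|+{\rm const}.
\label{liouville}
\end{equation}
A harmonic function of at most linear growth is linear, by Liouville's theorem. So $f$ is linear, and it is constant because $f'$ is square integrable.

Consider next a smooth periodic wave or vortex chain,
\begin{equation}
f=\frac{2\pi n\zeta}{P}+\sum_rf_r\,e^{ik_r\zeta},\qquad k_r=\frac{2\pi r}{P}.
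\end{equation}
The operator $\hat M$ annihilates the linear term, since $M(k)/k\to0$ at $k=0$. For $j_b=0$ we multiply Eq.~(\ref{travel}) by $f'$ and integrate over a period, which gives
\begin{equation}
\sum_{r>0}k_r\,\Gamma(k_r,k_rv)\,|f_r|^2=0 .
\end{equation}
Only the harmonics with $|k_r|\le k_v$ survive. By Eq.~(\ref{travel}), $\sin f$ is then a trigonometric polynomial with the same bound on its spectrum. The inequality (\ref{liouville}) holds again, and $f$ is linear. Equation~(\ref{travel}) now reduces to $\sin f=0$, so $f$ is constant.

Thus, at zero bias, the thin-film equation has no nonconstant localized or periodic traveling solution at any nonzero velocity. This holds for every topological charge and every $\beta>0$. In particular, the guided wave of Sec.~III is lossless only in the linear approximation. Static vortices are not affected.

Note that the proof uses the thin-film equation at all wave vectors, and gives no lower bound on the loss. For the $4\pi$ kink above, $|g_k|^2\propto e^{-2kl_J}$, and $k_vl_J\approx1/\beta$ when $\eta\ll1$. Equation~(\ref{drag}) then suggests a drag that is exponentially small in $1/\beta$ for $\beta\ll1$. This last statement is only an estimate, since it uses the unperturbed profile.

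\section{Summary}

We have derived the equation for the phase difference of an edge-type Josephson junction, Eqs.~(\ref{main}) and (\ref{Q}), with the displacement current around the film included. It applies at any film thickness under the assumptions stated in Sec.~II, and it contains the equations of Mints and Snapiro and of Kuzovlev and Lomtev as limits. The guided wave is unique when it exists, lies below the magnetostatic branch, and is absent at small wave vectors.

For a thin film the guided wave exists exactly for $k>k_c$, and for a narrow junction it obeys the elementary relation (\ref{disp}). Below the cutoff the junction emits plasma waves and light, with the loss given by Eqs.~(\ref{Gpl}) and (\ref{Gph}). The same emission rules out steady motion of vortices without a bias current. These results are for an infinite film; the Fiske resonances of a strip of finite width require a separate calculation.

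\end{document}
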